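\documentclass[reqno]{amsart}

\usepackage{cite,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Rplus}{(0,\infty)}
\newcommand{\lsub}{\prec\!\prec_{\log}}
\newcommand{\hsub}{\prec\!\prec}
\newcommand{\eps}{\varepsilon}

\title[Symmetric norms are logarithmically monotone]{Every symmetric Banach norm is logarithmically monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the norm of every symmetric Banach function or sequence space is monotone with respect to logarithmic submajorization, with constant one and without renorming. Hence every symmetric Banach function space which is not fully symmetric answers a question of Dodds, Dodds, Sukochev, and Zanin, for which Huang recently gave the first examples. We also characterize the continuous symmetric quasi-norms which are logarithmically monotone, and show that the optimal constant under an upper $s$-estimate is $4^{1/s}$.
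\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a symmetric Banach function space on $\Rplus$ in the sense of Kre\u{\i}n, Petunin, and Semenov \cite{KPS}, so that no Fatou property is assumed. The norm of $E$ need not respect Hardy--Littlewood submajorization, and there may be no equivalent norm which does \cite{SSS}. Many operator inequalities, beginning with Weyl's \cite{Weyl}, supply the stronger relation of logarithmic submajorization. Dodds, Dodds, Sukochev, and Zanin proved a family of H\"older-type inequalities for norms which are monotone with respect to this relation. They asked for an explicit space whose norm has this property but is not fully symmetric \cite[Remark~5.13]{DDSZ}.

Huang \cite{Huang} answered the question with two examples built from a logarithmic Marcinkiewicz space: an equivalent norm which is not strongly symmetric, and a closed subspace which has no equivalent fully symmetric norm. In both, logarithmic monotonicity comes from a specially designed seminorm.

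For general spaces, the earlier results hold up to a constant. They go back to the work of Kalton \cite{Kalton} and Fack \cite{Fack} on geometric stability. Sukochev and Zanin showed that symmetric Banach sequence spaces have equivalent logarithmically monotone norms (see the account in \cite[Section~1]{Huang}). Huang, Sukochev, Xu, and Zhu \cite{HSXZ} obtained an equivalent logarithmically monotone \emph{quasi}-norm on every symmetric quasi-Banach function space.

Our main result is that in the Banach case no special construction, constant, or renorming is needed.

\begin{theorem}\label{thm:main}
Let $E$ be a symmetric Banach function space on $\Rplus$ and let $v\in E$. If $u\lsub v$, or more generally if $|u|^p\hsub|v|^p$ for some $0<p<1$, then
\[
  u\in E\qquad\text{and}\qquad \|u\|_E\le\|v\|_E .
\]
The same holds in every symmetric Banach sequence space.
\end{theorem}

The range of $p$ is optimal, since $p=1$ is full symmetry. Completeness cannot be omitted, even if $u\in E$ is assumed (Remark~\ref{rem:complete}).

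By Theorem~\ref{thm:main}, the hypothesis of logarithmic monotonicity can be deleted from the norm inequalities of \cite[Section~5]{DDSZ}. The theorem also applies to the spaces of Sedaev, Semenov, and Sukochev \cite{SSS}. Thus a logarithmically monotone norm may fail even to be equivalent to a strongly symmetric one, which does not happen in the examples of \cite{Huang}. Combining the sequence case with Weyl's inequality gives the following.

\begin{corollary}
Let $E$ be a symmetric Banach sequence space, and let $T$ be a compact operator on a Hilbert space whose singular value sequence $\mu(T)$ lies in $E$. Then its eigenvalue sequence $\lambda(T)$ lies in $E$, and $\|\lambda(T)\|_E\le\|\mu(T)\|_E$.
\end{corollary}

Together with the description of orbits by Kalton, Sukochev, and Zanin \cite{KSZ}, Theorem~\ref{thm:main} identifies all spaces with the Fatou property on which the phenomenon of \cite[Theorem~1.1]{Huang} occurs. Let $\sigma_\tau f(t)=f(t/\tau)$, and for $f\in E$ put
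\[
  \varphi_E(f)=
  \begin{cases}
    \limsup_{\tau\to\infty}\tau^{-1}\|\sigma_\tau f^*\|_E, & E\not\subset L_1,\\
    \limsup_{\tau\to\infty}\tau^{-1}\|\chi_{(0,1)}\sigma_\tau f^*\|_E, & E\subset L_1.
  \end{cases}
\]

\begin{theorem}\label{thm:class}
Let $E$ be a fully symmetric Banach function space on $\Rplus$ with a Fatou norm. Then $E$ has an equivalent symmetric norm which is logarithmically monotone but not strongly symmetric if and only if $\varphi_E(f)>0$ for some $f\in E$.
\end{theorem}

The space in \cite{Huang} satisfies this condition with $f(t)=\min\{1,1/t\}$.

Theorem~\ref{thm:main} does not extend to quasi-norms, as the usual quasi-norm of weak $L_p$ shows \cite{HSXZ}. The next result isolates exactly what is required in place of the triangle inequality.

\begin{theorem}\label{thm:criterion}
Let $E$ be a symmetric quasi-Banach function space on $\Rplus$ with continuous quasi-norm. The quasi-norm is logarithmically monotone if and only if
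\begin{equation}\label{eq:mid}
  \bigl\||xy|^{1/2}\bigr\|_E\le\|x\|_E
  \qquad\text{whenever }x,y\in E\text{ and }x^*=y^*.
\end{equation}
\end{theorem}

Finally, we measure how badly monotonicity can fail. For $0<r\le1$, let $C_r$ be the least constant such that $u\lsub v$ implies $\|u\|_E\le C_r\|v\|_E$ in every complete $r$-normed symmetric function space $E$ on $\Rplus$.

\begin{theorem}\label{thm:const}
\leavevmode
\begin{enumerate}
\item Let $0<s<\infty$, and let $E$ be a symmetric quasi-Banach function space on $\Rplus$ such that
\begin{equation}\label{eq:upper}
  \bigl\||x|\vee|y|\bigr\|_E^s\le\|x\|_E^s+\|y\|_E^s\qquad(x,y\in E).
\end{equation}
If $v\in E$ and $u\lsub v$, then $u\in E$ and $\|u\|_E\le4^{1/s}\|v\|_E$. The constant $4^{1/s}$ is optimal for every $s$.
\item Every complete $r$-normed symmetric function space on $\Rplus$ has an equivalent logarithmically monotone symmetric $r$-norm.
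\item We have $4^{1/r-1}\le C_r\le4^{1/r}$, and $C_r\to C_1=1$ as $r\uparrow1$.
\end{enumerate}
\end{theorem}

We do not determine the exact value of $C_r$ for $r<1$.

Our approach to Theorem~\ref{thm:main} is indebted to Braverman and Mekler \cite{BM}, Sukochev and Zanin \cite{SZorbits}, and Kalton and Sukochev \cite{KS}, who approximate submajorized functions by averages of rearrangements. The additional observation is that the dilation condition of \cite{BM,SZorbits} holds automatically after convexification, and that it can be used without assuming full symmetry. The matching in Lemma~\ref{lem:rep} is a continuous form of the Hardy--Littlewood--P\'olya transfers. In probability it appears as the inverse transform martingale coupling of Jourdain and Margheriti \cite{JM}.

\section{Preliminaries}

We write $m$ for Lebesgue measure, $d_x(\lambda)=m\{|x|>\lambda\}$ for the distribution function of $x$, and $x^*$ for the right-continuous decreasing rearrangement of $|x|$. Thus $x^*\le y^*$ if and only if $d_x\le d_y$. Since only moduli matter, we use real scalars. The class $L_{\log_+}$ consists of the functions $x$ with $\int_0^1\log_+x^*<\infty$.

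\begin{definition}
We write $u\hsub v$ if $\int_0^tu^*\le\int_0^tv^*$ for all $t>0$. We write $u\lsub v$ if $u,v\in L_{\log_+}$ and $\int_0^t\log u^*\le\int_0^t\log v^*$ for all $t>0$, the value $-\infty$ being allowed. For sequences, integrals are replaced by partial sums.
\end{definition}

\begin{definition}
A nonzero quasi-Banach space $E$ of measurable functions on $\Rplus$, or of sequences, is \emph{symmetric} if $v\in E$ and $u^*\le v^*$ imply
\[
  u\in E\quad\text{and}\quad\|u\|_E\le\|v\|_E.
\]
It is \emph{fully symmetric} if this conclusion follows from $v\in E$ and $u\hsub v$, and \emph{logarithmically monotone} if it follows from $v\in E$ and $u\lsub v$. It is \emph{strongly symmetric} if it follows from $u,v\in E$ and $u\hsub v$.
\end{definition}

A norm is a \emph{Fatou norm} if $0\le x_n\uparrow x\in E$ implies $\|x_n\|_E\to\|x\|_E$. Spaces with the Fatou property are fully symmetric and have Fatou norms. A quasi-norm is an \emph{$r$-norm} if $\|x+y\|^r\le\|x\|^r+\|y\|^r$, and it is \emph{continuous} if $\|x_n-x\|\to0$ implies $\|x_n\|\to\|x\|$. Every $r$-norm is continuous and satisfies \eqref{eq:upper} with $s=r$.

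Symmetric Banach function spaces lie in $L_1+L_\infty$ \cite{KPS}, and symmetric quasi-Banach function spaces lie in $L_{\log_+}$ \cite[Section~2]{HSXZ}. By the Aoki--Rolewicz theorem \cite[Chapter~1]{KPR}, there are $r\in(0,1]$ and $M\ge1$ such that
\begin{equation}\label{eq:AR}
  \Bigl\|\sum_kx_k\Bigr\|_E^r\le M\sum_k\|x_k\|_E^r .
\end{equation}
If $x_k\ge0$ and the right-hand side is finite, the series converges in $E$ to its pointwise sum. For an $r$-norm one can take $M=1$. For $n\in\mathbb N$, the function $\sigma_nx$ is equimeasurable with a sum of $n$ disjoint copies of $x$, so
\begin{equation}\label{eq:dil}
  \|\sigma_nx\|_E^r\le Mn\|x\|_E^r .
\end{equation}

The measure spaces $\Rplus^2$ and $\Omega=\Rplus\times[0,1)$ are isomorphic to $\Rplus$. We therefore regard $E$ as a space of functions on either of them, with $\|X\|_E=\|X^*\|_E$. A function on $\Rplus$ is identified with a function on $\Omega$ which does not depend on the second variable.

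The following is part of \cite[Proposition~3.2]{DDSZ}.

\begin{lemma}\label{lem:powers}
If $u\lsub v$, then $|u|^p\hsub|v|^p$ for all $p>0$, and
\[
  \int_0^\infty\log_+\frac{|u|}\lambda\le\int_0^\infty\log_+\frac{|v|}\lambda\qquad(\lambda>0).
\]
\end{lemma}

We quote two more results. The first is used only for Theorem~\ref{thm:class}, and the second only for sequence spaces. Let $\mathcal Q(f)$ denote the convex hull of $\{h:h^*\le f^*\}$.

\begin{theorem}[{\cite[Theorems~4.1 and~4.2]{KSZ}}]\label{thm:KSZ}
Let $E$ be a fully symmetric Banach function space on $\Rplus$ with a Fatou norm, and let $f\in E$. The closure of $\mathcal Q(f)$ in $E$ equals $\{g:g\hsub f\}$ if and only if $\varphi_E(f)=0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~5.5]{KS}}]\label{thm:KS}
Let $x,z$ be nonnegative decreasing sequences. Suppose that for some $\lambda\in\mathbb N$,
\begin{equation}\label{eq:unif}
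  \sum_{k=\lambda l+1}^nx_k\le\sum_{k=l+1}^nz_k\qquad(0\le\lambda l\le n).
\end{equation}
Then $x\in\theta\mathcal Q(z)$ for every $\theta>1$.
\end{theorem}

\section{Proofs of the main results}

\subsection{Two-valued representations}

A \emph{triple} $(A,B,\gamma)$ consists of measurable functions on $\Rplus$ with $0\le B\le A<\infty$ and $0\le\gamma\le1$. Its \emph{associated function} on $\Omega$ is
\[
  V(t,\omega)=
  \begin{cases}
    A(t), & 0\le\omega<\gamma(t),\\
    B(t), & \gamma(t)\le\omega<1.
  \end{cases}
\]
Since $d_V(\lambda)\ge\int_{\{A>\lambda\}}\gamma$, we have
\begin{equation}\label{eq:top}
  \bigl(A\chi_{\{\gamma\ge1/K\}}\bigr)^*\le\sigma_KV^*\qquad(K\ge1).
\end{equation}
Let $U_\theta X(t,\omega)=X(t,\omega+\theta\bmod1)$; this operation preserves distributions. At least $\lfloor n\gamma(t)\rfloor$ of the points $\omega+k/n\bmod1$, $0\le k<n$, lie in $[0,\gamma(t))$. Hence the average $\overline V_n=\frac1n\sum_{k=0}^{n-1}U_{k/n}V$ satisfies
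\begin{equation}\label{eq:avg}
  B\le\overline V_n,\qquad \gamma A+(1-\gamma)B\le\overline V_n+\frac An .
\end{equation}

\begin{lemma}\label{lem:rep}
Let $u=u^*$ and $v=v^*$. Suppose that either
\begin{enumerate}
\item[(a)] $v\in L_1+L_\infty$ and $u\hsub v$, or
\item[(b)] $u\lsub v$.
\end{enumerate}
Then there is a triple $(A,B,\gamma)$ with $\gamma>0$ whose associated function satisfies $V^*=v$, and such that, almost everywhere, $u\le\gamma A+(1-\gamma)B$ in case \textup{(a)} and $u\le A^\gamma B^{1-\gamma}$ in case \textup{(b)}. Here $0^0=1$.
\end{lemma}

\begin{proof}
Let $I=\{u>0\}=(0,t_0)$. On $I$, put $(f,g)=(u,v)$ in case (a) and $(f,g)=(\log u,\log v)$ in case (b). In case (b), we have $\int_0^t\log v\ge\int_0^t\log u>-\infty$ for $t<t_0$, so $v>0$ on $I$. Thus in both cases $f$ and $g$ are real-valued, decreasing, and integrable on $(0,t)$ for $t<t_0$. The continuous functions
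\[
  P(t)=\int_0^t(g-f)_+,\qquad Q(t)=\int_0^t(f-g)_+
\]
satisfy $Q\le P$ on $I$. Let $Y=\int_I(f-g)_+$. For $0<y<Y$, define
\[
  a(y)=\min\{t:P(t)=y\},\qquad b(y)=\min\{t:Q(t)=y\}.
\]
Then $a(y)\le b(y)$. Put
\[
  S=\{t\in I:g(t)>f(t),\ P(t)<Y\},\qquad T=\{t\in I:f(t)>g(t)\}.
\]
Since $a(y)\le t$ is equivalent to $y\le P(t)$, and likewise for $b$ and $Q$, every Borel function $H\ge0$ satisfies
\begin{equation}\label{eq:change}
  \int_0^YH(a(y))\,dy=\int_SH\cdot(g-f),\qquad
  \int_0^YH(b(y))\,dy=\int_TH\cdot(f-g).
\end{equation}
Also $P(a(y))=Q(b(y))=y$. So, after null sets are discarded, $a$ and $b$ are bijections of $(0,Y)$ onto $S$ and $T$ with inverses $P$ and $Q$. As $f$ is decreasing,
\begin{equation}\label{eq:order}
  g(a(y))>f(a(y))\ge f(b(y))>g(b(y)).
\end{equation}

Let $\Delta(y)=g(a(y))-g(b(y))$. For $t=a(y)\in S$ or $t=b(y)\in T$, set
\[
  A(t)=v(a(y)),\qquad B(t)=v(b(y)),\qquad
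  \gamma(t)=\frac{f(t)-g(b(y))}{\Delta(y)} .
\]
By \eqref{eq:order}, $0<\gamma(t)<1$. Moreover $f(t)=\gamma(t)g(a(y))+(1-\gamma(t))g(b(y))$, so the required inequality is an equality on $S\cup T$. Elsewhere $u\le v$, and we set $A=B=v$ and $\gamma=1$.

It remains to check that $V^*=v$. On $S$ we have $A=v$ and $1-\gamma=(g-f)/\Delta(y)$. On $T$ we have $B=v$ and $\gamma=(f-g)/\Delta(y)$. By \eqref{eq:change}, for Borel $H\ge0$,
\begin{align*}
  \int_S(1-\gamma)H(B)&=\int_0^Y\frac{H(v(b(y)))}{\Delta(y)}\,dy=\int_T\gamma H(v),\\
  \int_T\gamma H(A)&=\int_0^Y\frac{H(v(a(y)))}{\Delta(y)}\,dy=\int_S(1-\gamma)H(v).
\end{align*}
Adding these identities to $\int_S\gamma H(A)=\int_S\gamma H(v)$ and $\int_T(1-\gamma)H(B)=\int_T(1-\gamma)H(v)$ gives
\[
  \int_{S\cup T}\bigl(\gamma H(A)+(1-\gamma)H(B)\bigr)=\int_{S\cup T}H(v).
\]
Therefore $\int_\Omega H(V)=\int_0^\infty H(v)$, and $V^*=v$.
\end{proof}

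\subsection{Banach spaces: monotonicity with constant one}

In this subsection, $E$ is a symmetric Banach space.

\begin{lemma}\label{lem:avg}
Let $(A,B,\gamma)$ be a triple with associated function $V\in E$. Suppose that $\gamma$ takes values in $\{0\}\cup[1/K,1]$ for some $K\in\mathbb N$. Then $w=\gamma A+(1-\gamma)B$ belongs to $E$, and $\|w\|_E\le\|V\|_E$.
\end{lemma}

\begin{proof}
By \eqref{eq:avg}, $w\le\overline V_n+n^{-1}A\chi_{\{\gamma\ge1/K\}}$. By \eqref{eq:top} and \eqref{eq:dil}, it follows that $w\in E$ and $\|w\|_E\le(1+K/n)\|V\|_E$. Let $n\to\infty$.
\end{proof}

For fully symmetric spaces with a Fatou norm, the dilation condition in the next proposition is that of \cite{SZorbits}. Here neither property is assumed.

\begin{proposition}\label{prop:BM}
Let $v\in E$ satisfy $n^{-1}\|\sigma_nv^*\|_E\to0$ as $n\to\infty$. If $u\hsub v$, then $u\in E$ and $\|u\|_E\le\|v\|_E$.
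\end{proposition}

\begin{proof}
Assume that $u=u^*$ and $v=v^*$, and take $(A,B,\gamma)$ and $V$ from Lemma~\ref{lem:rep}(a). Given $\eps>0$, choose positive integers $K_1<K_2<\cdots$ with
\[
  \sum_{j\ge1}K_j^{-1}\|\sigma_{K_j}v\|_E<\eps.
\]
Put $\gamma_0=\gamma\chi_{\{\gamma\ge1/K_1\}}$ and $\gamma_j=\gamma\chi_{\{1/K_{j+1}\le\gamma<1/K_j\}}$ for $j\ge1$. Then
\begin{equation}\label{eq:split}
  u\le\bigl(\gamma_0A+(1-\gamma_0)B\bigr)+\sum_{j\ge1}\gamma_jA .
\end{equation}
The function associated with $(A,B,\gamma_0)$ is at most $V$. By Lemma~\ref{lem:avg}, the first term in \eqref{eq:split} has norm at most $\|v\|_E$.

For $j\ge1$, let $V_j$ be associated with the triple $(A/K_j,0,K_j\gamma_j)$. We have
\[
  d_{V_j}(\lambda)=K_j\int_{\{A>K_j\lambda\}}\gamma_j\le K_jd_v(K_j\lambda),
\]
that is, $V_j^*\le K_j^{-1}\sigma_{K_j}v$. Lemma~\ref{lem:avg} now gives $\|\gamma_jA\|_E\le K_j^{-1}\|\sigma_{K_j}v\|_E$. Since $E$ is complete, \eqref{eq:split} shows that $u\in E$ and $\|u\|_E\le\|v\|_E+\eps$.
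\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:powers}, it suffices to treat the case $|u|^p\hsub|v|^p$ with $0<p<1$. Let
\[
  F=\{x:|x|^{1/p}\in E\},\qquad\|x\|_F=\bigl\||x|^{1/p}\bigr\|_E^p .
\]
This is the $(1/p)$-convexification of $E$, a symmetric Banach space \cite[Section~1.d]{LT2}. By \eqref{eq:dil} for $E$,
\begin{equation}\label{eq:Fdil}
  \|\sigma_nx\|_F\le n^p\|x\|_F\qquad(n\in\mathbb N).
\end{equation}
Put $x=(u^*)^p$ and $y=(v^*)^p\in F$, so that $x\hsub y$. We must show that $x\in F$ and $\|x\|_F\le\|y\|_F$. For function spaces, this is immediate from \eqref{eq:Fdil} and Proposition~\ref{prop:BM}.

For sequence spaces, $\sigma_n$ repeats each term $n$ times, and \eqref{eq:Fdil} still holds. The decreasing sequence $c_n=\frac1n\sum_{k=1}^ny_k$ satisfies
\[
  c_n=\int_0^1y_{\lceil tn\rceil}\,dt\le\sum_{j\ge1}2^{-j}(\sigma_{2^j}y)_n,
\]
so $c\in F$ by \eqref{eq:Fdil}. Fix an integer $\lambda\ge3$, and let $l\ge1$ and $n\ge\lambda l$. Since $kc_k$ increases with $k$,
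\[
  \sum_{k=l+1}^nc_k\ge lc_l\sum_{k=l+1}^{\lambda l}\frac1k\ge lc_l\log\frac\lambda2 .
\]
Consequently,
\[
  \sum_{k=\lambda l+1}^nx_k\le\sum_{k=1}^ny_k
  =lc_l+\sum_{k=l+1}^ny_k
  \le\sum_{k=l+1}^n\Bigl(y_k+\frac{c_k}{\log(\lambda/2)}\Bigr).
\]
Thus \eqref{eq:unif} holds with $z=y+c/\log(\lambda/2)$; the case $l=0$ follows from $x\hsub y$. Theorem~\ref{thm:KS} gives $x\in F$ and $\|x\|_F\le\|y\|_F+\|c\|_F/\log(\lambda/2)$. Let $\lambda\to\infty$.
\end{proof}

\begin{remark}\label{rem:complete}
Completeness is essential. Let $t_0=0$, and for $n\ge1$ let $t_n=n!$. Put $v_1=1$ and $v_{n+1}=2^{-t_{n+1}}v_n$. Define $v=v_n$ on $[t_{n-1},t_n)$ for all $n\ge1$, and $u=2v_{n+1}$ on $[t_{n-1},t_{n+1})$ for odd $n$. Then $u\le2v$, and $u\lsub v$ because
\[
  (t_n-t_{n-1})\log\frac{v_n}{2v_{n+1}}\ge(t_{n+1}-t_n)\log2 .
\]
For $x\in L_1\cap L_\infty$, put
\[
  \rho(x)=\lim_{\lambda\to\infty}\limsup_{n\to\infty}\frac1{v_{n+1}t_{n+1}}\int_{\lambda t_n}^\infty x^* .
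\]
The inequality $\int_{2a}^\infty(x+y)^*\le\int_a^\infty x^*+\int_a^\infty y^*$ shows that $\rho$ is subadditive. Also $\rho(v)=1$ and $\rho(u)=2$. For large $L$, the symmetric norm $\|\cdot\|_{L_1\cap L_\infty}+L\rho$ on $\{\rho<\infty\}$ is therefore larger at $u$ than at $v$.
\end{remark}

\subsection{Equivalent norms which are not strongly symmetric}

As in \cite[p.~83]{KS} and \cite{Huang}, we add a symmetric seminorm to the given norm.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose that $\varphi_E$ vanishes identically, and let $N$ be an equivalent symmetric norm. For $f\in E$, we have $N\le N(f)$ on $\mathcal Q(f)$ and hence on its closure. By Theorem~\ref{thm:KSZ}, $N$ is fully symmetric.

Now let $\varphi_E(f)>0$. By Theorem~\ref{thm:KSZ} and the Hahn--Banach theorem, there are $g\hsub f$ and $\ell\in E^*$ with $\ell(g)>\sup_{\mathcal Q(f)}\ell$. Define
\[
  \Phi(x)=\sup\{\ell(h):h^*\le x^*\}\qquad(x\in E).
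\]
The functional $\Phi$ is absolutely homogeneous and monotone in $x^*$. It satisfies $0\le\Phi(x)\le\|\ell\|\,\|x\|_E$ and $\Phi(g)>\Phi(f)$.

To prove subadditivity, let $h^*\le(x+y)^*$ and $\theta>1$. Round the nonzero values of $|h|$ and $|x+y|$ up to integer powers of $\theta$, obtaining $\tilde h$ and $\tilde z$ with $\tilde h^*\le\tilde z^*$. There is a measure-preserving injection $\pi$ of $\{h\ne0\}$ into $\Rplus$ with $\tilde h\le\tilde z\circ\pi$. Indeed, line up the level sets of both functions in decreasing order of value; if a level set of $\tilde z$ of infinite measure is reached, it accommodates everything that remains. Thus $|h|\le\theta(|x|+|y|)\circ\pi$. We can therefore write $h=h_1+h_2$ with $h_1^*\le\theta x^*$ and $h_2^*\le\theta y^*$, whence $\ell(h)\le\theta(\Phi(x)+\Phi(y))$. Letting $\theta\downarrow1$ shows that $\Phi$ is a seminorm.

For large $L$, the equivalent symmetric norm $N=\|\cdot\|_E+L\Phi$ satisfies $N(g)>N(f)$, so it is not strongly symmetric. It is logarithmically monotone by Theorem~\ref{thm:main}.
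\end{proof}

\subsection{Quasi-Banach spaces: a criterion}

Let $E$ be a symmetric quasi-Banach function space, with $r$ and $M$ as in \eqref{eq:AR}. Let $u=u^*$ and $v=v^*\in E$ satisfy $u\lsub v$, and take $(A,B,\gamma)$ and $V$ from Lemma~\ref{lem:rep}(b). For $\eps>0$ and $K\in\mathbb N$, put
\[
  w_K=\sum_{k\ge K}e^{-\eps(k-1)}A\chi_{\{1/(k+1)\le\gamma<1/k\}} .
\]

\begin{lemma}\label{lem:tail}
We have $u\le e^\eps B+w_K$ on $\{\gamma<1/K\}$. Moreover, $w_K\in E$ and
\[
  \|w_K\|_E^r\le M^2\|v\|_E^r\sum_{k\ge K}(k+1)e^{-r\eps(k-1)} .
\]
\end{lemma}

\begin{proof}
At a point where $1/(k+1)\le\gamma<1/k$ and $u>e^\eps B$, we have $u\le A^\gamma(e^{-\eps}u)^{1-\gamma}$. Hence $u\le e^{-\eps(1/\gamma-1)}A\le e^{-\eps(k-1)}A$ there. The norm estimate follows from \eqref{eq:top}, \eqref{eq:AR}, and \eqref{eq:dil}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For $x,y\in L_{\log_+}$ we have $xy\lsub x^*y^*$ \cite[Theorem~4.2]{DDSZ}. If $x^*=y^*$, this gives $|xy|^{1/2}\lsub x$, so \eqref{eq:mid} is necessary.

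Conversely, assume \eqref{eq:mid}, and keep the notation above. Fix $\eps$ and $K$. For $0<\delta<1$, let
\[
  B_\delta=B\vee\delta A\chi_{\{\gamma\ge1/K\}},
\]
and let $V_\delta$ be associated with $(A,B_\delta,\gamma)$. Since $0\le V_\delta-V\le\delta A\chi_{\{\gamma\ge1/K\}}$, it follows from \eqref{eq:top} that $V_\delta\to V$ in $E$ as $\delta\to0$.

Define $Z_0=V_\delta$ and $Z_j=(Z_{j-1}\cdot U_{2^{-j}}Z_{j-1})^{1/2}$ for $j\ge1$. By \eqref{eq:mid}, $\|Z_j\|_E\le\|V_\delta\|_E$. With $n=2^j$, we have
\[
  Z_j=\prod_{k=0}^{n-1}(U_{k/n}V_\delta)^{1/n}\ge B .
\]
Where $\gamma\ge1/K$ and $A>0$, we have $1\le A/B_\delta\le1/\delta$, and so
\[
  Z_j\ge B_\delta\Bigl(\frac A{B_\delta}\Bigr)^{\gamma-1/n}
  \ge\delta^{1/n}A^\gamma B_\delta^{1-\gamma}\ge\delta^{1/n}u .
\]
Where $A=0$, also $u=0$. Choose $j$ so large that $\delta^{-1/n}\le e^\eps$. Together with Lemma~\ref{lem:tail}, these estimates give $u\le e^\eps Z_j+w_K$ almost everywhere. Hence $u\in E$ and
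\[
  \|(u-w_K)_+\|_E\le e^\eps\|V_\delta\|_E .
\]
By continuity of the quasi-norm, letting $\delta\to0$ yields $\|(u-w_K)_+\|_E\le e^\eps\|v\|_E$. By Lemma~\ref{lem:tail}, $(u-w_K)_+\to u$ in $E$ as $K\to\infty$. Using continuity again, we obtain $\|u\|_E\le e^\eps\|v\|_E$. Let $\eps\to0$.
\end{proof}

Every symmetric norm satisfies \eqref{eq:mid}, because $|xy|^{1/2}\le\frac12(|x|+|y|)$. This gives a second proof of the logarithmic assertion of Theorem~\ref{thm:main} for function spaces.

\subsection{Quasi-Banach spaces: the optimal constant}

The upper bound comes from an explicit renorming. Write $(x\otimes h)(t,t')=x(t)h(t')$.

\begin{proposition}\label{prop:tensor}
Let $E$ be a symmetric quasi-Banach function space satisfying \eqref{eq:upper}, and let $h(t)=2^{-t/s}$. Then $\|x\|'=\|x\otimes h\|_E$ is a logarithmically monotone symmetric quasi-norm on $E$, and
\begin{equation}\label{eq:equiv}
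  2^{-1/s}\|x\|_E\le\|x\|'\le2^{1/s}\|x\|_E .
\end{equation}
If $\|\cdot\|_E$ is an $r$-norm, then so is $\|\cdot\|'$.
\end{proposition}

\begin{proof}
We have
\[
  2^{-1/s}|x|\otimes\chi_{(0,1)}\le|x|\otimes h\le\sum_{k\ge0}2^{-k/s}|x|\otimes\chi_{[k,k+1)} .
\]
The terms of the series are disjoint, and each $|x|\otimes\chi_{[k,k+1)}$ is equimeasurable with $x$. For $x\in E$, \eqref{eq:upper} shows that the series converges in $E$ and that its sum has quasi-norm at most $2^{1/s}\|x\|_E$. Thus $x\in E$ if and only if $x\otimes h\in E$, and \eqref{eq:equiv} holds. By Fubini's theorem,
\[
  d_{x\otimes h}(\lambda)=\frac s{\log2}\int_0^\infty\log_+\frac{|x(t)|}\lambda\,dt .
\]
By Lemma~\ref{lem:powers}, $u\lsub v$ therefore implies $(u\otimes h)^*\le(v\otimes h)^*$. The same is true if $u^*\le v^*$. The last assertion holds because $x\mapsto x\otimes h$ is linear.
\end{proof}

\begin{proposition}\label{prop:example}
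For every $\eps>0$, there are a complete symmetric quasi-norm $\|\cdot\|$ on $L_1\cap L_\infty$ satisfying \eqref{eq:upper} with $s=1$, and functions $u\lsub v$ with $\|v\|\le1$ and $\|u\|\ge4-\eps$.
\end{proposition}

\begin{proof}
Fix an integer $n\ge4$, and let
\[
  G=\{1+k/n:1\le k\le3n\},\qquad W=4^n,\qquad R=9W(n^2+1).
\]
Enumerate $G\times\{1,\dots,n\}$ as $(b_i,j_i)$, $1\le i\le3n^2$. Put $q_i=j_i+1/n$ and
\[
  w_i=b_i^{q_i-1}\chi_{(0,1/q_i)}+b_i^{-1}\chi_{[1/q_i,1)} .
\]
On $(0,1)$, the function $w_i$ is decreasing, takes values in $[1/4,W]$, and satisfies $\int_0^1\log w_i=0$.

Let $J_1,J_2,\dots,J_{3n^2}$ be consecutive intervals starting at $0$, with $m(J_i)=R^{2i}$. On $J_i$, let $u=R^{-i}$, and let $v$ be the translate of $v_i=R^{-i}\sigma_{R^{2i}}w_i$. Elsewhere let $u=v=0$. Both functions are decreasing, since $R>4W$. The integral of $\log(v/u)$ over any initial segment of $J_i$ is nonnegative, so $u\lsub v$.

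Define
\[
  \|x\|=\inf\Bigl\{\sum_{k\ge0}c_k:\ c_k\ge0,\ d_x\le\sum_{k\ge0}d_{c_kv}\Bigr\}.
\]
This functional is absolutely homogeneous and monotone in $x^*$, and $\|v\|\le1$. Since $d_{|x|\vee|y|}\le d_x+d_y$, it satisfies \eqref{eq:upper} with $s=1$. Clearly $\|x\|_1\le\|v\|_1\|x\|$ and $\|x\|_\infty\le\|v\|_\infty\|x\|$. Conversely, $v\ge(4R)^{-1}\chi_{(0,1)}$, so the choice $c_k=4Rx^*(k)$, with $x^*(0)=\|x\|_\infty$, gives $\|x\|\le4R(\|x\|_1+\|x\|_\infty)$. Hence $\|\cdot\|$ is a complete symmetric quasi-norm on $L_1\cap L_\infty$.

To estimate $\|u\|$, suppose that $d_u\le\sum_kd_{c_kv}$ and $\sum_kc_k<4$. We may assume that $c_0\ge c_1\ge\cdots$. Let $b$ be the least element of $G$ exceeding $c_0$. Fix $j\in\{1,\dots,n\}$, and let $i$ be such that $(b_i,j_i)=(b,j)$. Evaluating at $\lambda\uparrow R^{-i}$, where only finitely many $k$ contribute, gives
\[
  R^{2i}\le\sum_l\sum_km\{c_kv_l\ge R^{-i}\}.
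\]
The terms with $l>i$ vanish, because $4W<R$. By Chebyshev's inequality, the terms with $l<i$ contribute at most
\[
  \sum_{l<i}4R^i\|v_l\|_1\le\sum_{l<i}4WR^{i+l}\le8WR^{2i-1}.
\]
Since every $c_k<b$, the terms with $l=i$ contribute $\nu R^{2i}/q_i$, where $\nu$ is the number of $k$ with $c_k\ge b^{1-q_i}$. Therefore
\[
  \frac\nu{q_i}\ge1-\frac{8W}R>1-\frac1{n^2+1}\ge\frac j{q_i}.
\]
So $\nu\ge j+1$, which means that $c_j\ge b^{1-q_i}\ge4^{-1/n}b^{1-j}$. Summing over $j$, we obtain
\[
  \sum_kc_k\ge c_0+4^{-1/n}\sum_{j=0}^{n-1}b^{-j}.
\]

Put $\eta_n=4^{-1/n}(1-(4/5)^n)$. If $b\le5/4$, the right-hand side is at least $5\eta_n$. If $b>5/4$, then $b-1/n\in G$, so $c_0\ge b-1/n$, and the right-hand side is at least
\[
  \eta_n\Bigl(b+\frac b{b-1}\Bigr)-\frac1n=\eta_n\frac{b^2}{b-1}-\frac1n\ge4\eta_n-\frac1n .
\]
Thus $\|u\|\ge4\eta_n-1/n$, and this bound tends to $4$ as $n\to\infty$.
\end{proof}

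\begin{proof}[Proof of Theorem~\ref{thm:const}]
Proposition~\ref{prop:tensor} gives the inequality in (1), assertion (2), and the bound $C_r\le4^{1/r}$.

Take $\|\cdot\|$, $u$, and $v$ from Proposition~\ref{prop:example}. The complete symmetric quasi-norm $\|x\|_{(s)}=\||x|^s\|^{1/s}$ on $L_s\cap L_\infty$ satisfies \eqref{eq:upper}. Moreover, $u^{1/s}\lsub v^{1/s}$ and
\[
  \|u^{1/s}\|_{(s)}\ge(4-\eps)^{1/s}\|v^{1/s}\|_{(s)} .
\]
This proves optimality in (1).

Now let $r<1$ and $1/s=1/r-1$. Any lattice quasi-norm satisfying \eqref{eq:upper} is an $r$-norm. Indeed, for nonzero $x,y$, put $\alpha=\|x\|^r$, $\beta=\|y\|^r$, and $\theta=\alpha/(\alpha+\beta)$. Since $|x+y|\le\theta^{-1}|x|\vee(1-\theta)^{-1}|y|$ and $s/r=1+s$,
\[
  \|x+y\|^s\le\theta^{-s}\alpha^{1+s}+(1-\theta)^{-s}\beta^{1+s}=(\alpha+\beta)^{s/r}.
\]
The preceding example therefore gives $C_r\ge4^{1/s}=4^{1/r-1}$.

Finally, $C_1=1$ by Theorem~\ref{thm:main}. Let $E$ be $r$-normed, and let $u=u^*\lsub v=v^*\in E$. In the notation of Lemma~\ref{lem:tail}, the arithmetic--geometric mean inequality and \eqref{eq:avg} give
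\[
  u\le e^\eps\overline V_n+n^{-1}A\chi_{\{\gamma\ge1/K\}}+w_K .
\]
By \eqref{eq:top}, \eqref{eq:dil}, and Lemma~\ref{lem:tail} with $M=1$,
\[
  C_r^r\le e^{r\eps}n^{1-r}+Kn^{-r}+\sum_{k\ge K}(k+1)e^{-r\eps(k-1)} .
\]
Letting $r\uparrow1$, $n\to\infty$, $K\to\infty$, and $\eps\to0$, in this order, shows that $\limsup_{r\uparrow1}C_r\le1$. Since $C_r\ge1$, the proof is complete.
\end{proof}

\end{document}
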